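\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[The cover time of the Ehrenfeucht--Mycielski sequence]{De Bruijn graphs and the cover time of the Ehrenfeucht--Mycielski sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Ehrenfeucht--Mycielski sequence, each binary digit contradicts the prediction made by the longest repeated suffix. The sequence has been known since 1992 to contain every finite word, but the best bound on the time needed to see all words of length $n$ has been a tower of exponentials of height about $n$. We prove that $2n\cdot 5^n$ digits suffice, so that this time is exponential in $n$. We also prove that all but an exponentially small proportion of the words of length $n$ appear within $2^{(1+\varepsilon)n}$ digits, which is the optimal exponent. The proofs use a decomposition of the sequence into closed trails in the de Bruijn graphs of all orders.
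\end{abstract}

\maketitle

\section{Introduction}

This paper applies the theory of infinite de Bruijn sequences to a question about a classical pseudorandom sequence. No familiarity with either subject is needed. We begin with an informal account, and give precise definitions and statements in Section \ref{sec:contrary}.

A natural way to guess the next digit of a binary sequence is to find the longest final block that has been seen before, and to predict the digit that followed it last time. Ehrenfeucht and Mycielski \cite{EM} introduced the sequence
\[
010011010111000100001111011001\cdots
\]
for which this guess is always wrong, and they proved that it contains every finite word. Much of the later work \cite{McConnell1,Sutner,KS,KN} concerns the frequencies of single digits or of other fixed short words. Our subject is the quantitative question left open by the original theorem: how long must one wait to see
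\begin{enumerate}
\item every word of length $n$, and
\item most words of length $n$?
\end{enumerate}

The answer to the first question is called the \emph{cover time}. It is at least $2^n+n-1$, with equality exactly when the sequence begins with a de Bruijn sequence of order $n$. Computations suggest that the truth is not far from this lower bound \cite{Sutner,HS}, but the proved upper bounds are of a different order altogether. Herman and Soltys \cite{HS} gave a bound in terms of the Ackermann function, and pointed out its distance from the experimental data. McConnell \cite[\S3]{McConnell2} gave a bound $f(n)$ satisfying $f(n+1)=2^{f(n)+O(1)}$. To our knowledge this tower is the best bound in the literature.

We show that the cover time is exponential (Theorem \ref{thm:all}), and we determine the exponent in the second question (Theorem \ref{thm:most}). In the first question our base is $5$, while the expected base is $2$; we do not close this remaining gap. Consequences for Diophantine approximation are given in Section \ref{sec:dioph}.

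Our starting point is the method of Fishman, Merrill, and Simmons \cite{FMS}, who build on Becher and Heiber \cite{BH}. They construct infinite de Bruijn sequences one order at a time. The path induced by a prefix is closed up, so that the unused edges form a graph with equal in-degrees and out-degrees, and the sequence then continues along an Eulerian path of that graph. The Ehrenfeucht--Mycielski rule carries out the same construction at all orders at once, except that its closed trails need not be Eulerian. We show that the degree condition survives at suitable times, that it passes to the set of repeated words, and that it forces this set to branch everywhere.

\subsection{Earlier ideas used here}
Observation \ref{obs:EM} is standard. The returns of the sequence to earlier words, described in Lemma \ref{lem:runs}, were studied by McConnell \cite{McConnell1,McConnell2} and Sutner \cite{Sutner}. The tree of repeated words is due to Kieffer and Szpankowski \cite{KS}, who showed that its unbranched ends are short apart from $o(N)$ edges at time $N$. Such an exceptional set could contain every occurrence of a long word, and the point of our Proposition \ref{prop:branch} is that it has no exceptions. Proposition \ref{prop:conc} is an analogue of the blowing-up lemma (see \cite{Marton}). The linear rule in Lemma \ref{lem:rule} is a form of Lempel's homomorphism \cite{Lempel}, and Lemma \ref{lem:poly} was suggested by Kirichenko's covering argument for polynomial normal forms \cite{Kirichenko}. We prove all of these statements in the form in which we use them.

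\section{Contrary sequences and their cover times}
\label{sec:contrary}

All words are over the alphabet $\{0,1\}$. We write $|w|$ for the length of $w$, and $\bar c=1-c$ for a letter $c$. A \emph{factor} is a consecutive subword. Let $x=x_1x_2\cdots$ be an infinite sequence, and for $0\le m\le t$ put
\[
x(t,m)=x_{t-m+1}\cdots x_t .
\]
We say that this word \emph{occurs at time $t$}. In particular, the empty word occurs at every time $t\ge 0$. An occurrence is \emph{new} if it is the first occurrence of its word, and \emph{old} otherwise. For $t\ge1$, the \emph{match length} $\alpha(t)$ is the largest $m$ such that $x(t,m)$ is old. Thus $x(t,m)$ is new if and only if $m>\alpha(t)$, and
\[
\alpha(t)\le t-1,\qquad \alpha(t+1)\le\alpha(t)+1 .
\]

The \emph{Ehrenfeucht--Mycielski sequence} is defined as follows. Put $x_1=0$. Given $x_1\cdots x_t$, let $t'<t$ be the latest earlier time at which $x(t,\alpha(t))$ occurs, and put $x_{t+1}=1-x_{t'+1}$. We need only one of its properties.

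\begin{definition}
A sequence is \emph{contrary} if, for every word that occurs at least twice, the first two occurrences are followed by different letters.
\end{definition}

\begin{observation}
\label{obs:EM}
The Ehrenfeucht--Mycielski sequence is contrary. Indeed, suppose that $w$ occurs for the second time at time $t$. Then $w$ is a suffix of $x(t,\alpha(t))$, so the time $t'$ in the definition is the time of the first occurrence of $w$.
\end{observation}

Let $\tau(w)$ be the first time at which $w$ occurs, and let
\[
C_n=\max\{\tau(w):|w|=n\}
\]
be the cover time. Our main results are the following.

\begin{theorem}
\label{thm:all}
For every contrary sequence, and in particular for the Ehrenfeucht--Mycielski sequence, we have
\[
2^n\le C_n\le 2n\cdot 5^n\qquad\text{for all } n\ge1 .
\]
\end{theorem}

\begin{theorem}
\label{thm:most}
Fix a contrary sequence and $0<\varepsilon<1$. For all sufficiently large $n$,
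\[
\#\{w\in\{0,1\}^n:\tau(w)>2^{(1+\varepsilon)n}\}\le 2^n e^{-\varepsilon^2n/10^4}.
\]
\end{theorem}

At most $2^{(1-\varepsilon)n}$ words of length $n$ can occur by time $2^{(1-\varepsilon)n}$, so the exponent in Theorem \ref{thm:most} cannot be lowered. Note also that $x(t,\alpha(t)+1)$ is new, so that $t\le C_{\alpha(t)+1}$. Hence Theorem \ref{thm:all} bounds the match length from below at every time:
\[
\alpha(t)\ge(1-o(1))\log_5t .
\]

\section{Preliminaries}

From now on $x$ is a fixed contrary sequence. We first recall the graphs on which the argument takes place.

\begin{definition}
The \emph{de Bruijn graph} $G_m$ has the words of length $m$ as vertices and the words of length $m+1$ as edges. Each edge leads from its prefix of length $m$ to its suffix of length $m$. A set $S$ of edges is \emph{balanced} if
\[
\#\{a:aw\in S\}=\#\{c:wc\in S\}\qquad\text{for every vertex } w .
\]
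Equivalently, $S$ is a disjoint union of closed trails.
\end{definition}

\begin{observation}
\label{obs:stat}
Let $W$ be uniformly distributed on a nonempty balanced set. Deleting the first letter of $W$ gives the same distribution as deleting the last. Consequently the distribution of a factor of $W$ depends on its length but not on its position.
\end{observation}

The sequence $x$ induces a walk in $G_m$, which traverses the edge $x(t,m+1)$ at time $t\ge m+1$. This edge is new exactly when $\alpha(t)\le m$. An \emph{$m$-run} is a maximal interval of times $t\ge m+1$ on which $\alpha(t)\le m$. The first $m$-run begins at time $m+1$, and the $m$-runs contain at most $2^{m+1}$ times in total.

\begin{lemma}
\label{lem:runs}
The edges traversed during an $m$-run $[t_1,t_2]$ form a closed trail in $G_m$; that is, $x(t_1-1,m)=x(t_2,m)$. We call this vertex the \emph{base} of the run. Different $m$-runs have different bases.
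\end{lemma}

\begin{proof}
Assume inductively that the earlier $m$-runs are closed, and put $w=x(t_2,m)$. The edge traversed at time $t_2+1$ is old. Since $x$ is contrary, the occurrence of $w$ at time $t_2$ is neither the first nor the second, and both edges leaving $w$ have been used by time $t_2$.

The edges used by time $t_2$ are partitioned by the present run and the earlier ones. If the present run were not closed, then the number of used edges entering $w$ would exceed the number leaving $w$ by one. This would give three edges entering $w$, which is impossible. Finally, no later run can begin at $w$, since no unused edge leaves $w$.
\end{proof}

\begin{definition}
A pair of nonnegative integers $(N,K)$ is \emph{closed} if $\alpha(N+1)>K$. Given such a pair, let $L$ be the set of factors of $x_1\cdots x_N$, and let $V$ be the set of words of length at most $K$ that occur at least twice in $x_1\cdots x_N$. Let $L_m$ and $V_m$ be the subsets consisting of the words of length $m$, and put
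\[
v_m=\#V_m,\qquad \rho_m=2^{-m}v_m .
\]
\end{definition}

Note that $N\ge K+1$, and that every factor of a word in $V$ belongs to $V$. For $m\le K$, every $m$-run that begins by time $N$ also ends by time $N$.

\begin{lemma}
\label{lem:closed}
Let $(N,K)$ be closed.
\begin{itemize}
\item[(i)] $L_{m+1}$ is balanced for $0\le m\le K$.
\item[(ii)] If $|w|\le K$, then
\[
w\in V\iff w0,w1\in L\iff 0w,1w\in L .
\]
In this case the second occurrence of $w$ is before time $N$.
\item[(iii)] $V_m$ is balanced for $1\le m\le K$.
\item[(iv)] $V_K\neq\emptyset$, and $\#V+1=\#L_{K+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:runs}. For (ii), suppose that $w\in V$. If its second occurrence were at time $N$, then $x(N+1,|w|+1)$ would be new, although $\alpha(N+1)>K$. So the second occurrence is earlier, and $w0,w1\in L$ because $x$ is contrary. The converse is clear, and the second equivalence follows from (i).

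For $|w|=m\le K$, let $d(w)$ be the common in-degree and out-degree of $w$ in $L_{m+1}$. By (ii), and since $N>m$,
\begin{equation}
\label{eq:degree}
d(w)=1_L(w)+1_V(w).
\end{equation}
If $|u|=m-1$, then $\sum_a d(au)$ and $\sum_c d(uc)$ both count the pairs $(a,c)$ with $auc\in L$. Subtracting the identity $\sum_a1_L(au)=\sum_c1_L(uc)$ gives (iii).

Summing \eqref{eq:degree} over $w$ gives $\#L_{m+1}=\#L_m+v_m$. Since $\#L_0=1$, this proves the formula in (iv). Finally, $x(N,K)\in V_K$ because $x(N+1,K+1)$ is old.
\end{proof}

The definition of a contrary sequence concerns the letters to the right of a word. The degree condition supplies a slightly weaker statement on the left.

\begin{lemma}
\label{lem:three}
If $w$ occurs at least three times, then each of the two letters precedes one of the first three occurrences of $w$.
\end{lemma}

\begin{proof}
Let $t$ be the time of the third occurrence. We may assume that the second and third occurrences are preceded by the same letter. Then $\alpha(t)>|w|$, so $(t-1,|w|)$ is closed. For this pair we have $w\in V$, and Lemma \ref{lem:closed}(ii) applies.
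\end{proof}

\section{Proof of Theorem \ref{thm:all}}

The lower bound is immediate, since different words of length $n$ first occur at different times. For the upper bound, we show that the repeated words can be extended by any letters we choose, at a bounded cost for each letter.

\subsection{Branching words}

Fix a closed pair $(N,K)$. We call a word $w$ \emph{branching} if $w0,w1\in V$. By Lemma \ref{lem:closed}(iii), this is equivalent to $0w,1w\in V$. The first description shows that suffixes of branching words are branching, and the second shows the same for prefixes.

\begin{proposition}
\label{prop:branch}
If $u$ is a factor of a word of length $|u|+4$ in $V$, then $u$ is branching.
\end{proposition}

\begin{proof}
Since $V_{|u|+4}$ is balanced, each of its edges has a predecessor and a successor in it. Starting from the given word and moving in both directions, we find letters $p_1,\ldots,p_4$ and $q_1,\ldots,q_4$ such that
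\[
w_{a,b}:=p_a\cdots p_1\,u\,q_1\cdots q_b\in V\qquad\text{whenever } a+b\le4 .
\]
By Lemma \ref{lem:closed}(ii), each of the five words
\[
w_{2,0}\,\bar q_1,\qquad w_{2,1}\,\bar q_2,\qquad w_{2,2}\,\bar q_3,\qquad
\bar p_1\,w_{0,3},\qquad \bar p_2\,w_{1,3}
\]
occurs in $x_1\cdots x_N$. Choose one occurrence of each, and mark the displayed copy of $u$ inside it. The five marked copies are at different positions, because their surroundings disagree pairwise. Consider the last of them.

{\bf Case 1:} It lies in $w_{2,b}\,\bar q_{b+1}$, where $b\in\{0,1,2\}$. The fourth and fifth words provide two earlier occurrences of $w_{0,b}$. So the occurrence of $w_{0,b}$ at the last marked copy is not among the first two, and it is followed by $\bar q_{b+1}$. Since $x$ is contrary, one of the first two is also followed by $\bar q_{b+1}$. Hence $w_{0,b}\,\bar q_{b+1}\in V$. As $w_{0,b}\,q_{b+1}\in V$ too, the word $w_{0,b}$ is branching, and so is its prefix $u$.

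{\bf Case 2:} It lies in $\bar p_{a+1}\,w_{a,3}$, where $a\in\{0,1\}$. The first three words provide three earlier occurrences of $w_{a,0}$. So the occurrence of $w_{a,0}$ at the last marked copy is not among the first three, and it is preceded by $\bar p_{a+1}$. By Lemma \ref{lem:three}, one of the first three is also preceded by $\bar p_{a+1}$. Hence $\bar p_{a+1}\,w_{a,0}\in V$. As $p_{a+1}\,w_{a,0}\in V$ too, the word $w_{a,0}$ is branching, and so is its suffix $u$.
\end{proof}

We draw two consequences. For $|y|\le m\le K$, let
\[
g_m(y)=2^{|y|-m}\,\#\{w\in V_m: y\text{ is a suffix of }w\}.
\]
By Observation \ref{obs:stat}, we may replace ``suffix'' by ``prefix'' here. Therefore
\begin{equation}
\label{eq:mart}
g_m(y)=\tfrac12\big(g_m(y0)+g_m(y1)\big)\qquad\text{if } |y|<m .
\end{equation}
Also $0\le g_m\le1$, and the value of $g_m$ at the empty word is $\rho_m$.

\begin{corollary}
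\label{cor:switch}
If $|y|+4\le m\le K$, then $g_{m-3}(yc')\ge g_m(yc)$ for all letters $c,c'$. In particular, $V$ contains every word of length at most $K/4$.
\end{corollary}

\begin{proof}
Let $w\in V_m$ end in $yc$, and let $u$ be obtained from $w$ by deleting the first three letters and the last letter. By Proposition \ref{prop:branch}, we have $uc'\in V_{m-3}$, and this word ends in $yc'$. The map $w\mapsto uc'$ is at most $8$-to-one, which proves the inequality.

Since $\rho_K>0$, this inequality and \eqref{eq:mart} show by induction on $i$ that $g_{K-3i}(y)>0$ whenever $|y|=i\le K/4$. Such a word $y$ is a factor of a word in $V$.
\end{proof}

\begin{corollary}
\label{cor:five}
If $\#L_{K+1}>5^i$, then $V$ contains every word of length $i$.
\end{corollary}

\begin{proof}
Let $\nu(y)$ be the number of words of $V$ that end in $y$. We claim that
\begin{equation}
\label{eq:five}
\nu(yc)+1\ge\frac{\nu(y)+1}{5}\qquad\text{for every word $y$ and letter $c$.}
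\end{equation}
This is trivial if $\nu(y)=0$. Otherwise, arrange the words of $V$ ending in $y$ in a tree with root $y$, in which the children of $w$ are those of $0w,1w$ that lie in $V$. Let $\sigma$ be the number of branching words in this tree.

The branching words are exactly the vertices with two children, and the parent of a branching word is branching. So the remaining vertices form $\sigma+1$ paths. By Proposition \ref{prop:branch}, each path has at most four vertices. Thus $\nu(y)\le\sigma+4(\sigma+1)$. On the other hand, each branching word $w$ in the tree gives a word $wc\in V$ ending in $yc$, so $\nu(yc)\ge\sigma$. This proves \eqref{eq:five}.

Iterating \eqref{eq:five} from the empty word and using Lemma \ref{lem:closed}(iv), we get $\nu(y)+1\ge5^{-i}\,\#L_{K+1}>1$ for every $y$ of length $i$. Hence $y\in V$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:all}]
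Call a time $t\ge1$ \emph{early} if some word of length $n$ is missing from $x_1\cdots x_{t-1}$. The number of early times is $C_n$. Let $t$ be early and put $m=\alpha(t)$. We claim that
\begin{equation}
\label{eq:early}
m\le4n-4,\quad\text{and } x_1\cdots x_{t-1}\text{ has at most }5^{n-1}\text{ factors of length }m .
\end{equation}
This is clear if $m=0$. If $m\ge1$, then $(t-1,m-1)$ is closed. By Lemma \ref{lem:closed}(ii), the corresponding set $V$ omits some word of length $n-1$. Corollaries \ref{cor:switch} and \ref{cor:five} now give the two assertions of \eqref{eq:early}.

As $t'$ ranges over the times $t'\le t$ with $\alpha(t')=m$, the words $x(t',m+1)$ are new, and hence distinct. Their suffixes $x(t',m)$ are old, and hence are factors of $x_1\cdots x_{t-1}$. So there are at most $2\cdot5^{n-1}$ such times $t'$.

It follows that each of the $4n-3$ possible match lengths is attained at no more than $2\cdot5^{n-1}$ early times. Therefore $C_n\le2(4n-3)5^{n-1}\le2n\cdot5^n$.
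\end{proof}

\section{Proof of Theorem \ref{thm:most}}

This proof is longer, and has two parts. First we show that if $V_m$ is not too sparse, then $V$ contains nearly all words of a slightly smaller length. Then we show that $V_m$ is not too sparse for some $m$ close to $K$. Throughout, $(N,K)$ is a closed pair.

\subsection{Concentration}

\begin{proposition}
\label{prop:conc}
If $1\le p\le n$ and $n+3p\le m\le K$, then
\[
\rho_m(1-\rho_n)\le e^{-p^2/(32n)} .
\]
\end{proposition}

\begin{proof}
We may assume that $\rho_m>0$. Put $\theta=p/(8n)$, and reveal a uniformly random word $Y_1\cdots Y_n$ one letter at a time. We define a counter $P_t$, starting from $P_0=0$, and we put
\[
m_t=m-3P_t,\qquad \Gamma_t=g_{m_t}(Y_1\cdots Y_t).
\]
We stop as soon as $P_t=p$ or $t=n$.

Suppose that we have not stopped at step $t$ and that $\Gamma_t>0$. By \eqref{eq:mart}, the two numbers $g_{m_t}(Y_1\cdots Y_tc)$ are $(1\pm\delta)\Gamma_t$ for some $0\le\delta\le1$. If $\delta>\theta$ and $Y_{t+1}$ is the letter giving the smaller number, put $P_{t+1}=P_t+1$. Otherwise put $P_{t+1}=P_t$.

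Since $m_t-3\ge n\ge t+1$, Corollary \ref{cor:switch} applies. It shows that if $\delta>\theta$, then $\Gamma_{t+1}\ge(1+\delta)\Gamma_t$ for both values of $Y_{t+1}$. If $\delta\le\theta$, then the conditional expectation of $\Gamma_t/\Gamma_{t+1}$ is $1/(1-\delta^2)\le1/(1-\theta^2)$. In either case $\Gamma_{t+1}>0$, and we see that
\[
X_t=(1+\theta)^{P_t}(1-\theta^2)^t/\Gamma_t
\]
is a supermartingale up to the stopping time, with $X_0=1/\rho_m$.

If we reach $t=n$, then $\Gamma_n>0$, so $Y_1\cdots Y_n\in V$. Hence for a word outside $V$ we must stop with $P_t=p$, and then $X_t\ge(1+\theta)^p(1-\theta^2)^n$. Markov's inequality gives
\[
\rho_m(1-\rho_n)\le(1+\theta)^{-p}(1-\theta^2)^{-n}\le e^{-p\theta/2+2n\theta^2}=e^{-p^2/(32n)}.\qedhere
\]
\end{proof}

\subsection{Regular words}

Away from the ends of runs, the sequence obeys a linear rule. We begin by showing that runs are few. Let $r_m$ be the number of $m$-runs that begin by time $N$.

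\begin{lemma}
\label{lem:fewruns}
For $1\le m\le K$ and every integer $\ell\ge1$, we have $r_m\le2v_m/\ell+2^{\ell+1}$.
\end{lemma}

\begin{proof}
Call a time $t\le N$ \emph{proper} if $\alpha(t)=m$. At such a time $x(t,m)\in V_m$ and $x(t,m+1)$ is new, so there are at most $2v_m$ proper times. Hence at most $2v_m/\ell$ runs contain more than $\ell$ proper times.

Let $[t_1,t_2]$ be an $m$-run other than the first, and suppose that it contains $p\le\ell$ proper times. We have $\alpha(t_1-1)>m$ and $\alpha(t_2)=m$, so its other times make up complete $(m-1)$-runs. The edges $x(t,m)$, for $t_1\le t\le t_2$, form a closed walk in $G_{m-1}$. By Lemma \ref{lem:runs}, deleting the $(m-1)$-runs leaves a closed walk of length $p$. Its last edge is the base $x(t_2,m)$.

A closed walk of length $p$ in a de Bruijn graph is determined by the last letters of its $p$ edges. So there are at most $2+4+\cdots+2^\ell=2^{\ell+1}-2$ possible bases for such runs. Since different runs have different bases, the lemma follows.
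\end{proof}

\begin{definition}
Let $w\in V_m$, where $m\ge2$, and let $t<t'$ be the times of its first two occurrences. We call $w$ \emph{regular} if
\[
t>m,\quad \alpha(t-1)<m,\quad \alpha(t')=m,\quad \alpha(t'-1)\ge m,\quad \alpha(t'+1)\ge m .
\]
The other words of $V_m$ are called \emph{irregular}.
\end{definition}

We always have $\alpha(t)<m\le\alpha(t')$ and $\alpha(t'+1)\le m$, and $t'+1\le N$ by Lemma \ref{lem:closed}(ii). So if $w$ is irregular, then $t$ begins an $(m-1)$-run, or $t'+1$ begins an $m$-run, or $t'-1$ ends an $(m-1)$-run, or $t'+1$ begins an $(m-1)$-run. Therefore
\begin{equation}
\label{eq:irregular}
\#\{w\in V_m: w\text{ is irregular}\}\le r_m+3r_{m-1}.
\end{equation}

By Theorem \ref{thm:all}, every word occurs in $x$. We may thus give each nonempty word $wc$ a \emph{label} $z(wc)\in\F_2$, equal to $0$ if the letter $c$ follows the first occurrence of $w$, and to $1$ otherwise. Clearly $z(w0)\ne z(w1)$.

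\begin{lemma}
\label{lem:rule}
Let $w\in V_m$ be regular. Then:
\begin{itemize}
\item[(i)] $z(0w)\ne z(1w)$, and $z(awc)=z(aw)+z(wc)$ for all letters $a,c$.
\item[(ii)] If $z(wc)=1$, then the suffix of $wc$ of length $m$ is in $V$. If $z(aw)=1$, then the prefix of $aw$ of length $m$ is in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the first two occurrences of $w$, at times $t<t'$, be surrounded as $a_0wc_0$ and $a_1wc_1$. We have $c_0\ne c_1$ and $z(wc_i)=i$. Since $\alpha(t')=m$, we also have $a_0\ne a_1$.

The prefix $x(t-1,m)$ of $a_0w$ is new, so $z(a_0w)=0$. The word $a_1w$ is new at time $t'$, while its prefix $x(t'-1,m)$ is old, so $z(a_1w)=1$. Finally, the first occurrence of $a_iw$ is followed by $c_i$, so $z(a_iwc_{i'})=i+i'$. This proves (i). The two words in (ii) are $x(t'+1,m)$ and $x(t'-1,m)$, and both are old.
\end{proof}

\subsection{Generating repeated words}

Lemma \ref{lem:rule}(ii) lets us move a repeated word to the left or right without shortening it. The direction taken by such a move depends on the length of the word. We will see that by alternating many moves with a few deletions, we can vary the end of a word almost freely. The count rests on a fact about polynomials over $\F_2$.

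\begin{lemma}
\label{lem:poly}
Let $M\ge4$ be an integer, and put $H=2^{M^2+1}$, $j=MH$, and $s=(M+1)j$. There is a set $\mathcal E$ of vectors $e=(e_0,\ldots,e_{j-1})$ of nonnegative even integers such that:
\begin{itemize}
\item[(i)] $\#\mathcal E\ge2^{s-3j}$, and $e_i+i+2\le s$ for all $e\in\mathcal E$ and all $i$;
\item[(ii)] for each fixed $\epsilon\in\{0,1\}^j$, the polynomials
\[
\sum_{i=0}^{j-1}D^{e_i+\epsilon_i}(1+D)^i\in\F_2[D]\qquad(e\in\mathcal E)
\]
are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
Give each $i\in\{0,\ldots,j-1\}$ an independent uniformly random color $\chi(i)\in\{0,\ldots,M-1\}$. For a color $\gamma$ and an integer $H\le f<j$, call the pair $(\gamma,f)$ \emph{covered} if $\chi(f-2^b)=\gamma$ for some $1\le b\le M^2$. This fails with probability $(1-1/M)^{M^2}\le1/M$. So we can fix a coloring for which the number of covered pairs is at least
\[
M(j-H)(1-1/M)\ge(M-2)j=s-3j .
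\]
For each covered pair choose one such $b$, and put $(f-2^b,b)$ into a set $\mathcal B$. The map $(i,b)\mapsto(\chi(i),i+2^b)$ is then a bijection from $\mathcal B$ to the covered pairs. Let $\mathcal E$ consist of the vectors
\[
e_i=\chi(i)(j+H)+\sum_{b:\,(i,b)\in\mathcal B}\eta_{i,b}2^b,\qquad \eta\in\{0,1\}^{\mathcal B}.
\]
Since $s=M(j+H)$, assertion (i) holds.

In the polynomial of (ii), the indices of color $\gamma$ contribute only to degrees in $[\gamma(j+H),(\gamma+1)(j+H))$. So it suffices to compare two vectors $e,e'$ within one color on which they differ. If $e_i\ne e_i'$, then the exact power of $1+D$ dividing
\[
(D^{e_i+\epsilon_i}+D^{e'_i+\epsilon_i})(1+D)^i
\]
is $i+2^b$, where $2^b$ is the largest power of $2$ dividing $e_i-e_i'$. Here $(i,b)\in\mathcal B$, so these exponents are distinct for different $i$ of the given color. The sum of these terms is therefore nonzero.
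\end{proof}

Fix $M,j,s$ as in the lemma, and put $J=s+j=(M+2)j$. Let $3J<m\le K$ and $k=m-J$. The \emph{core} of a word $W=W_1\cdots W_m\in V_m$ is the factor $W_{J+1}\cdots W_{m-2J}$. We call $W$ \emph{good} if its core is not a factor of any irregular word with length in $[k,m]$.

\begin{proposition}
\label{prop:many}
If $W\in V_m$ is good, then at least $2^{s-4j}$ words of $V_{m-j}$ begin with $W_1\cdots W_k$.
\end{proposition}

\begin{proof}
We regard words as occupying intervals of integer positions, with $W$ occupying $[1,m]$. If $w$ is regular, a \emph{right move} appends the letter $c$ with $z(wc)=1$ and deletes the first letter. A \emph{left move} prepends the letter $a$ with $z(aw)=1$ and deletes the last letter. By Lemma \ref{lem:rule}, both moves are well defined and lead to words of $V$.

We perform $j$ steps. Step $i$, for $0\le i<j$, starts from a word occupying $[1,m-i]$ and depends on an integer $q=q_i\in[1,s]$. It consists of $r=J-i-q$ left moves, the deletion of the last letter, and $r$ right moves. The result occupies $[1,m-i-1]$.

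These operations never touch the letters in positions $[1,k]$, and all the words involved lie within $[1-J,m]$. So each of their factors of length at least $k$ contains the core of $W$. By induction, all these factors are regular words of $V$, and every move is legitimate. The final word lies in $V_{m-j}$ and begins with $W_1\cdots W_k$. It remains to count the possible final words.

To a word occupying $[p_1,p_2]$ we attach its \emph{label sequence} on $[p_1,p_2-k]$, whose entry at $p$ is the label of the factor in positions $[p,p+k]$. Write $(\nabla A)_p=A_p+A_{p-1}$. Consider a move applied to a word of length $k+h$. Repeated use of Lemma \ref{lem:rule}(i) shows that the label of the extended word, which has length $k+h+1$, is obtained by applying $\nabla^h$ to its label sequence. So during the moves, the label sequence is a window of length $h$ sliding along a fixed two-sided solution of the recurrence $\nabla^hA\equiv1$.

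Now consider step $i$, and put $h=J-i-1$. The left moves follow a solution $A$ of $\nabla^{h+1}A\equiv1$, which does not depend on $q$. The right moves follow the solution $B$ of $\nabla^hB\equiv1$ that agrees with $A$ on $[1-r,q-1]=[q-h,q-1]$.

The sequence $\nabla^hA$ alternates. Call $q$ \emph{admissible} if $(\nabla^hA)_q=0$; then exactly one of any two consecutive integers is admissible. For admissible $q$, the sequence $\nabla^h(A+B)$ reads $1,0,1,0,\ldots$ from position $q$ onwards. Since $A+B$ vanishes at the preceding $h$ positions, we get the identity of power series
\[
(1+D)^h\sum_{p\ge q}(A_p+B_p)D^p=\frac{D^q}{(1+D)^2}.
\]
Thus step $i$ adds $D^{q_i}(1+D)^{i-J-1}$ to the generating function of the label sequence, modulo $D^{h+1}$. If every $q_i$ is admissible, then the total change modulo $D^{s+1}$ is
\begin{equation}
\label{eq:change}
(1+D)^{-J-1}\sum_{i=0}^{j-1}D^{q_i}(1+D)^i .
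\end{equation}

For each $e\in\mathcal E$, run the process with $q_i=1+e_i+\epsilon_i$, choosing $\epsilon_i\in\{0,1\}$ at step $i$ so that $q_i$ is admissible. By Lemma \ref{lem:poly}(i), the sum in \eqref{eq:change} has degree at most $s$. It is therefore determined by the label sequence of the final word, which occupies $[1,s]$. At least $2^{-j}\#\mathcal E\ge2^{s-4j}$ of the vectors $e$ lead to the same vector $\epsilon$, and by Lemma \ref{lem:poly}(ii) their final words are distinct.
\end{proof}

\subsection{The density of repeated words}

\begin{proposition}
\label{prop:dense}
Fix $0<\eta<1/2$. If $K$ is sufficiently large, then for every closed pair $(N,K)$ there is an integer $m$ with
\[
(1-\eta)K\le m\le K\qquad\text{and}\qquad\rho_m\ge2^{-\eta K}.
\]
\end{proposition}

\begin{proof}
Choose an integer $\lambda\ge1/\eta$ and then an integer $M\ge(\lambda+7)/\eta$. Let $j,s,J$ be as above. Choose $m\in[0,K]$ to maximize $2^{\lambda m}v_m$. Then
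\begin{equation}
\label{eq:max}
v_{m-i}\le2^{\lambda i}v_m\qquad(0\le i\le m).
\end{equation}
Since $v_K\ge1$, we also have $2^{\lambda(K-m)}\le v_m\le2^K$, and so $m\ge(1-\eta)K$.

We first note that $v_m\to\infty$ as $K\to\infty$, uniformly in $N$. The word $x_1\cdots x_m$ is the base of the first $m$-run, so it belongs to $V_m$. It lies on a closed trail inside the balanced set $V_m$, and hence has a period at most $v_m$. A word containing $0^i1$ has no period less than or equal to $i$. So $v_m>i$ as soon as $m\ge\tau(0^i1)$.

Next we show that almost all words of $V_m$ are good. Let $I$ be the number of irregular words with length in $[k,m]$, where $k=m-J$. By Lemma \ref{lem:fewruns}, \eqref{eq:irregular}, and \eqref{eq:max},
\[
I\le4(J+1)\big(2^{\lambda(J+1)+1}v_m/\ell+2^{\ell+1}\big)\qquad\text{for every }\ell\ge1 .
\]
Each of these words has at most $3J+1$ factors of length $m-3J$, and each such factor is the core of at most $2^{3J}$ words. So at most $(3J+1)2^{3J}I$ words of $V_m$ are not good. Taking first $\ell$ and then $K$ large, we may assume that this number is at most $v_m/(2M+2)$.

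Let $Q$ be the number of prefixes of length $k$ of good words. Proposition \ref{prop:many} and \eqref{eq:max} give
\[
Q\cdot2^{s-4j}\le v_{m-j}\le2^{\lambda j}v_m .
\]
For $W\in V_m$, let $F(W)$ be the number of words of $V_m$ that share its first $k$ letters. At most $Q\cdot2^{s-(\lambda+5)j}\le2^{-j}v_m$ good words satisfy $F(W)\le2^{s-(\lambda+5)j}$. Hence, if $W$ is uniformly distributed on $V_m$, then $F(W)>2^{s-(\lambda+5)j}$ with probability at least $1-1/(M+1)$.

Let $h_p$ be the conditional entropy, in bits, of $W_p$ given $W_1\cdots W_{p-1}$. Then
\[
h_{k+1}+\cdots+h_m=\mathbb E\log_2F(W)\ge s-(\lambda+6)j=J-(\lambda+7)j\ge(1-\eta)J .
\]
By Observation \ref{obs:stat}, and because conditioning cannot increase entropy, we have $h_1\ge h_2\ge\cdots\ge h_m$. Therefore
\[
\log_2v_m=h_1+\cdots+h_m\ge(1-\eta)m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most}]
Let $n$ be large, and put
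\[
K=\lfloor(1+\varepsilon/2)n\rfloor,\qquad p=\lfloor\varepsilon n/12\rfloor,\qquad\eta=\varepsilon^2/10^5 .
\]
Let $N$ be the last time of the first $K$-run. Then $(N,K)$ is closed, and $N\le K+2^{K+1}\le2^{(1+\varepsilon)n}$. The integer $m$ given by Proposition \ref{prop:dense} satisfies $m\ge n+3p$ and $\rho_m\ge2^{-2\eta n}$. By Proposition \ref{prop:conc},
\[
1-\rho_n\le2^{2\eta n}e^{-p^2/(32n)}\le e^{-\varepsilon^2n/10^4}.
\]
Every word of $V_n$ occurs by time $N$, so the theorem follows.
\end{proof}

\section{Approximation by the doubling orbit}
\label{sec:dioph}

Let $\xi=\sum_{i\ge1}x_i2^{-i}$ be the real number whose binary expansion is the contrary sequence $x$. The occurrence of every word in $x$ means that the fractional parts $\{2^t\xi\}$ are dense in $[0,1]$. Our theorems give rates for this density. For $\beta\in[0,1]$, put
\[
d_N(\beta)=\min_{0\le t\le N}\big|\{2^t\xi\}-\beta\big| .
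\]

\begin{corollary}
As $N\to\infty$,
\[
\sup_{\beta\in[0,1]}d_N(\beta)\le N^{-\log2/\log5+o(1)} .
\]
Moreover, for each $0<\kappa<1$, the set of $\beta$ such that $d_N(\beta)>N^{-\kappa}$ for infinitely many $N$ has Hausdorff dimension less than $1$.
\end{corollary}

\begin{proof}
If a binary expansion of $\beta$ begins with a word $w$ such that $\tau(w)\le N$, then $d_N(\beta)\le2^{-|w|}$. So the first assertion follows from Theorem \ref{thm:all}.

For the second, choose $0<\varepsilon<1$ with $(1+\varepsilon)\kappa<1$. Taking $n=\lfloor(\log_2N)/(1+\varepsilon)\rfloor$, we see that every $\beta$ in the set has, for infinitely many $n$, a prefix $w$ of length $n$ with $\tau(w)>2^{(1+\varepsilon)n}$. By Theorem \ref{thm:most}, there is $\delta>0$ such that for large $n$ these prefixes correspond to at most $2^{(1-\delta)n}$ intervals of length $2^{-n}$. The Hausdorff--Cantelli lemma bounds the dimension by $1-\delta$.
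\end{proof}

The second assertion fails for $\kappa>1$, because the set where $d_N(\beta)\le N^{-\kappa}$ then has Lebesgue measure tending to zero.

\begin{remark}
We expect that $C_n=2^{n+o(n)}$ for the Ehrenfeucht--Mycielski sequence. The proof of Theorem \ref{thm:most} does not give this. It shows that irregular words are rare among the repeated words, but it does not prevent them from clustering around one prescribed word. Proposition \ref{prop:branch} holds whatever the irregular words may be, which is why Theorem \ref{thm:all} applies to every word.
\end{remark}

\end{document}
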